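\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hg}{\mathit{ht}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\any}{\_}
\newcommand{\NEXP}{\textsc{NExpTime}}

\title{Generalization with Exceptions\\
Modulo Associativity and Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is decidable whether a term has a ground instance that is
not, modulo associativity and commutativity, an instance of any of finitely
many other terms. All terms may be nonlinear, and their variables may be
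constrained by regular tree grammars. Without constraints, this
\emph{complement problem} is \NEXP-complete. We use the result to compare
$E$-generalizations by their meaning and to learn least hypotheses from
infinite example sets. We also apply it to equational formulas with
negation, to operators with units, and to the completeness of function
definitions with nonlinear left-hand sides.
\end{abstract}

\section{Introduction}

A term learned from examples stands for a concept, namely the set of its
ground instances. If the learner has also met counterexamples, or has
generalized them too, its concept has the form
\begin{equation}\label{problem}
\L(p_0)\setminus\bigl(\L(q_1)\cup\dots\cup\L(q_l)\bigr),
\end{equation}
where $\L(p)$ is the set of ground instances of $p$. To compare two such
concepts, or to notice that the exceptions have used up the rule, one must
test (\ref{problem}) for emptiness. This is the \emph{complement problem}.
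Lassez and Marriott \cite{LM87} solved it for syntactic equality.

Burghardt \cite{Bur05} showed how to compute the generalizations of given
examples modulo an equational theory $E$, using regular tree grammars. His
hypothesis sets are complete with respect to instantiation. He notes that
subsumption is weaker than implication, and he asks for formalisms more
expressive than regular grammars. Grammars do not suffice for
(\ref{problem}), since the instances of a nonlinear term need not form a
regular language. Nor does subsumption, as Fig.~\ref{fig:cover} shows.

\begin{figure}[ht]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
Rule & Exceptions & Range of the variables\\ \hline
$f(x,y)$ & $f(z,z)$,\quad $f(z+z',z)$,\quad $f(z,z+z')$
 & $N ::= a \mid N+N$
\end{tabular}
\caption{For Associative and Commutative $(+)$, the Exceptions Cover the
Rule, Although None Subsumes It. With a Further Alternative $b$ for $N$,
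the Term $f(a,b)$ Escapes.}
\label{fig:cover}
\end{figure}

For an associative operator, the complement problem is undecidable even
with one exception: it is then the non-inclusion problem for pattern
languages \cite{JSSY95,FR10}. In this article, we treat operators that are
both associative and commutative (AC). This is the theory of sums, products
and multisets, and one of the first for which generalization was studied
\cite{Pot89}.

The AC complement problem has a long history. In 1991, Kounalis, Lugiez and
Pottier \cite{KLP91} announced a decision procedure by finite test sets,
together with NP-hardness. The later papers \cite{LM94,Fer96} obtain
decidability only under linearity restrictions, and to our knowledge the
general case has been regarded as open since. We have not examined the
argument of \cite{KLP91} and do not use it. Our complexity bounds and our
treatment of grammar constraints go beyond what is announced there.

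The problem lies close to the border of decidability. The existential
theory of ground terms modulo AC is decidable \cite{Com93}, but the
$\exists^*\forall^*$ theory is not \cite{Mar99}. Ground reducibility, where
the exceptions may match at any depth, is undecidable as well
\cite{KNRZ91}. Our main results are the following.
\begin{itemize}
\item The AC complement problem is decidable for arbitrary terms, with any
number of AC and free symbols, even if variables are constrained to regular
languages closed under AC (Thm.~\ref{decide}).
\item Without constraints, it is \NEXP-complete (Thms.~\ref{upper}
and~\ref{lower}).
\item Satisfiability is decidable for all Boolean combinations of positive
existential formulas over ground terms modulo AC (Thm.~\ref{formulas}).
\end{itemize}

The obstacle is that a sum can have any number of different summands, and
that deleting one may turn a solution into an instance of an exception. We
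show that every sum can either keep all the summands that matter to it, or
be given some that no other sum has. This bounds the number of different
subterms of a solution. Their multiplicities are then found by linear
arithmetic.

Section~\ref{sec:def} fixes notation, and Sect.~\ref{sec:main} solves the
complement problem. Section~\ref{sec:learn} returns to learning.
Section~\ref{sec:appl} gives two further applications, and
Sect.~\ref{sec:concl} lists what remains open.

\section{Definitions}\label{sec:def}

Let $\Sigma$ be a finite signature with at least one constant. Some of its
binary symbols are declared to be \emph{AC symbols}; all others are
\emph{free}. The theory $E$ consists of the associative and the commutative
law for each AC symbol. We identify terms that are equal modulo $E$. The
letter $+$ ranges over all AC symbols. Substitutions are written in postfix
notation. The \emph{size} of a term is its number of symbol occurrences.

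A term is a \emph{$+$-sum} if its top symbol is $+$, and a \emph{$+$-atom}
otherwise. Every term $u$ is, in a unique way, the sum of a nonempty finite
multiset of $+$-atoms. We write $m_+(u,v)$ for the multiplicity of $v$ in
this multiset. Thus $m_+(u,u)=1$ if $u$ is a $+$-atom, and $m_+(u,v)=0$ if
$v$ is a $+$-sum.

The \emph{children} of a $+$-sum are its $+$-atoms. The children of a term
with a free top symbol are its arguments. The \emph{nodes} of $u$ are the
terms reachable from $u$ by passing to children zero or more times; equal
subterms count as one node. The \emph{depth} of a node is the least number
of steps needed to reach it. The \emph{height} $\hg(u)$ is $0$ if $u$ has no
children, and otherwise exceeds the greatest height of a child by one. A
set of terms is \emph{closed} if it contains the children of its members.

Constraints are given by a finite $\Sigma$-algebra $\A$ that satisfies $E$.
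We write $[u]$ for the value of a ground term $u$ in $\A$, and we assume
that every element is such a value. This covers any finite number of
regular tree grammars whose languages are closed under $E$: take the
accessible part of the product of their minimal deterministic automata
\cite{TATA}.

\begin{definition}[Complement Problem]
A \emph{pattern} is a term $p$ together with a set $A_x\subseteq\A$ for each
of its variables $x$. Its language is
\[
\L(p)=\{p\tau \mid x\tau \text{ is ground and } [x\tau]\in A_x
\text{ for each variable } x \text{ of } p\}.
\]
A \emph{complement problem} consists of $\Sigma$, $\A$, a pattern $p_0$ and
patterns $q_1,\dots,q_l$, called \emph{exceptions}. Its \emph{solutions} are
the members of (\ref{problem}). The problem is \emph{plain} if $\A$ has one
element and no $A_x$ is empty.
\end{definition}

Throughout Sect.~\ref{sec:main}, $n$ is the length of the given problem, and
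$k$ is the greatest size of one of its patterns. A quantity is called
\emph{exponential} if it is at most $2^{n^{O(1)}}$.

Let $\omega=|\A|!$. Then $(i+\omega)\cdot a=i\cdot a$ for all $a\in\A$ and
$i\ge\omega$, where multiples are taken with respect to any AC symbol. Call
two natural numbers \emph{similar} if they are equal, or are both at least
$\omega$ and congruent modulo $\omega$. There are $2\omega$ similarity
classes, and $\{0\}$ is one of them. The value of a sum depends only on the
similarity class, for each $a$, of the number of its atoms with value $a$.

\section{Complement Problems}\label{sec:main}

We first translate matching into linear equations. We then bound the height
of a solution, and after that the number of its nodes. What remains is a
sentence of Presburger arithmetic.

\subsection{Matching as Arithmetic}

A variable $x$ of a pattern $q$ is \emph{$+$-loose} if $x\neq q$ and every
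node of $q$ that has $x$ as a child is a $+$-sum. It is \emph{loose} if it
is $+$-loose for some AC symbol. All other nodes of $q$ are \emph{tight}. In
$f(y,y+z)$, for example, only $z$ is loose.

\begin{lemma}[Matching]\label{matching}
Let $\NN$ be a finite closed set of ground terms, and let $s\in\NN$. Then
$s\in\L(q)$ iff there are a map $\varphi$ from the tight nodes of $q$ to
$\NN$ and numbers $n_{x,v}\in\N$, for loose $x$ and $v\in\NN$, with the
following properties.
\begin{description}
\item[(M1)] $\varphi(q)=s$. If $r$ is not a variable, then $\varphi(r)$ has
the top symbol of $r$. If $r=f(r_1,\dots,r_i)$ with $f$ free, then
$\varphi(r)=f(\varphi(r_1),\dots,\varphi(r_i))$.
\item[(M2)] For each $+$-sum $r$ among the nodes of $q$ and each $v\in\NN$,
\[
m_+(\varphi(r),v)=\sum_{t\text{ tight}} m_+(r,t)\,m_+(\varphi(t),v)
+\sum_{x\text{ loose}} m_+(r,x)\,n_{x,v}.
\]
\item[(M3)] $[\varphi(x)]\in A_x$ for each tight variable $x$. For each
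$+$-loose $x$, the sum $\sum_v n_{x,v}\cdot v$, formed with $+$, is nonempty
and has its value in $A_x$.
\end{description}
Moreover, if $s=q\tau$, then the terms $r\tau$ for tight $r$, and the
$+$-atoms of $x\tau$ for $+$-loose $x$, are nodes of $s$ whose depth is less
than the size of $q$.
\end{lemma}

\begin{proof}
Let $s=q\tau$, and let $t$ be a child of a node $r$ of $q$. Then $t\tau$ is
a child of $r\tau$, unless $t$ is a variable and $r$ and $t\tau$ are sums
for the same symbol. In that case, the children of $t\tau$ are children of
$r\tau$. A tight variable other than $q$ occurs below a free symbol or below
two different AC symbols, so the exceptional case does not arise at all of
its occurrences. This proves the last claim. Now $\varphi(r)=r\tau$ and
$n_{x,v}=m_+(x\tau,v)$ satisfy (M1) to (M3).

Conversely, let $x\tau=\varphi(x)$ for tight $x$, and let $x\tau$ be the sum
from (M3) for loose $x$. If $x$ is $+$-loose and $v$ is a $+$-sum, then (M2)
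forces $n_{x,v}=0$. Hence $m_+(x\tau,v)=n_{x,v}$ for all $v$. Induction on
$r$ yields $r\tau=\varphi(r)$ for each tight $r$, by (M1) for a free top
symbol and by (M2) for a sum. So $q\tau=s$.
\end{proof}

\subsection{Bounding the Height}

A pattern cannot inspect a deep subterm; it can only compare it with others
and test its value. We therefore replace tall deep subterms by new
constants. To get back, we use terms of widely separated heights, a device
familiar from test sets \cite{Pla85}.

The \emph{kind} of a ground term is the pair of its value and its top
symbol. A kind is \emph{tall} if it has terms of unbounded height. Let
$H_0=|\A|\cdot|\Sigma|$.

\begin{lemma}[Tall Kinds]\label{tall}
The tall kinds can be computed. Every ground term of height at least $H_0$
has a tall kind.
\end{lemma}

\begin{proof}
Let $V_j$ be the set of kinds of ground terms of height at least $j$. The
set $V_0$ is computable by saturation. A term has height at least $j+1$ iff
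one of its children has height at least $j$. So $V_{j+1}$ is obtained from
$V_j$ and $V_0$ by a computable rule that does not depend on $j$. The chain
$V_0\supseteq V_1\supseteq\dots$ is therefore constant from $V_{H_0}$ on.
\end{proof}

For each tall kind, add infinitely many new free constants, called
\emph{tokens} of that kind. A token has the value given by its kind, so that
$\L(p)$ makes sense over the extended signature. A term is
\emph{well-formed} if none of its $+$-sums has a child that is a token of a
kind $(a,+)$.

\begin{definition}[Sketch]
A \emph{sketch} is a well-formed solution over the extended signature in
which every token has depth greater than $k$.
\end{definition}

\begin{lemma}[Height]\label{height}
Let $H=2k+1+H_0$.
\begin{enumerate}
\item If there is a solution, there is a sketch of height at most $H$.
\item If there is a sketch, there is a solution.
\end{enumerate}
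\end{lemma}

\begin{proof}
1.\ For each ground term $u$ with $\hg(u)\ge H_0$, choose a separate token
$c_u$ of the kind of $u$. Let $\cut(u,0)$ be $c_u$ for such $u$, and $u$
otherwise. Let $\cut(u,i+1)$ result from $u$ by replacing each child $v$ by
$\cut(v,i)$. Given a solution $s=p_0\tau_0$, put
$x\tau=\cut(x\tau_0,k+1)$.

Then $p_0\tau$ lies in $\L(p_0)$, is well-formed, has height at most $H$,
and has tokens only at depths greater than $k$. The map $c_u\mapsto u$
extends to a homomorphism that preserves values and sends $p_0\tau$ to $s$.
So $p_0\tau\in\L(q_i)$ would imply $s\in\L(q_i)$.

2.\ Let $s$ be a sketch with tokens $c_1,\dots,c_r$, and let $D=\hg(s)+k$.
Let $\theta$ replace each $c_i$ by a $\Sigma$-term of the same kind and of
height $h_i$, where $h_1>D$ and $h_{i+1}>h_i+D$. If $u$ is well-formed and
is not a token, then $\theta$ preserves its top symbol and maps its children
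to the children of $u\theta$.

We claim that $\theta$ is injective on the well-formed terms of height at
most $D$ over $\Sigma\cup\{c_1,\dots,c_r\}$. Let $u$ be such a term. If $u$
has no token, then $\hg(u\theta)\le D$. Otherwise, let $c_i$ be its token of
greatest index. Then $h_i\le\hg(u\theta)\le h_i+D$, and
$\hg(u\theta)=h_i$ only if $u=c_i$. Hence $u\theta=c_i\theta$ implies
$u=c_i$. For two terms that are not tokens, the claim follows by induction
on the height, comparing children.

Clearly $s\theta\in\L(p_0)$. Suppose that $s\theta=q\tau$ for an exception
$q$ and a substitution $\tau$ meeting its constraints. Each node of
$s\theta$ of depth at most $k$ has the form $u\theta$, where $u$ is a node
of $s$ and not a token. By Lem.~\ref{matching}, each $x\tau$ is such a node
or a sum of such nodes. Replacing these nodes by their preimages gives a
substitution $\tilde\tau$ with $x\tilde\tau\theta=x\tau$, and hence
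$[x\tilde\tau]=[x\tau]$.

The term $q\tilde\tau$ has height at most $D$. It is well-formed, since each
of its tokens occurs directly below the same symbols as in $s$. From
$q\tilde\tau\theta=s\theta$ we get $q\tilde\tau=s$, a contradiction. So
$s\theta$ is a solution.
\end{proof}

\subsection{Bounding the Width}\label{sec:width}

Fix a sketch $s=p_0\tau_0$, where $\tau_0$ meets the constraints of $p_0$.
Let
\[
O_0=\{r\tau_0\mid r \text{ a node of } p_0\},\qquad
\NN=O_0\cup\{u\mid u \text{ a node of } s\}.
\]
The set $\NN$ is closed, and $|O_0|\le k$. We also fix a height $j$, and we
shall remove most members of $\NN$ of this height.

Let $U$ be the set of members of $\NN$ of height greater than $j$. Partition
$U$ into \emph{groups}: $O_0\cap U$ is one group if it is nonempty, and
every other member of $U$ is a group by itself. The following terms of
height $j$ are \emph{protected}:
\begin{description}
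\item[(P1)] those in $O_0$;
\item[(P2)] those that are arguments of a member of $U$ with a free top
symbol;
\item[(P3)] for each sum in $U$, two of its children of height $j$, or all
of them if there are fewer;
\item[(P4)] for any two $+$-sums in $O_0\cap U$, one term of height $j$ that
has different multiplicities in them, if there is one.
\end{description}
Let $G$ be the set of unprotected members of $\NN$ of height $j$.

\begin{definition}[Pruning]
A \emph{pruning} is a set $\Delta$ of pairs $(O,g)$, where $O$ is a group
and $g\in G$. It defines a map $u\mapsto u'$ on $\NN$. If $\hg(u)\le j$,
then $u'=u$. If $u$ lies in the group $O$, then $u'$ arises by deleting all
copies of the children $g$ with $(O,g)\in\Delta$ and replacing each other
child $v$ by $v'$. By (P2), only sums lose children.

A term $g\in G$ is \emph{private} to $O$ if $O$ is the only group with
$(O,g)\notin\Delta$. The pruning is \emph{safe} if each sum that loses a
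child has a child that is private to its group.
\end{definition}

\begin{lemma}[Pruning]\label{pruning}
For a safe pruning, the map $u\mapsto u'$ preserves top symbols and heights
and is injective. Its image $\NN'$ is closed. We have $s'=p_0\tau_0'$, where
$x\tau_0'=(x\tau_0)'$. For all $u,v\in\NN$,
\begin{equation}\label{loss}
m_+(u',v')=
\begin{cases}
0 & \text{if $u$ lies in a group $O$ with $(O,v)\in\Delta$,}\\
m_+(u,v) & \text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By (P3), a sum that loses a child keeps two children of height $j$. So top
symbols and heights are preserved, and $\NN'$ is closed.

We prove injectivity by induction on the height. Let $u'=v'$. The only case
that is not immediate is that of two $+$-sums in $U$. Suppose that they lie
in different groups. If one of them had lost a child, it would have a
private child, which would be a child of exactly one of $u'$ and $v'$. So
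neither has lost a child, and $u=v$ by the induction hypothesis.

Suppose instead that both lie in $O_0\cap U$. By the induction hypothesis,
each term outside $G$ has the same multiplicity in $u$ and in $v$. By (P4),
the same then holds for all terms of height $j$. So again $u=v$.
Equation~(\ref{loss}) follows from injectivity.

Finally, $r\tau_0'=(r\tau_0)'$ by induction on the nodes $r$ of $p_0$. Only
the case of a $+$-sum $r$ with $r\tau_0\in U$ needs an argument. Let $t$ be
a child of $r$. If $t\tau_0$ is a $+$-atom, it is not deleted from
$r\tau_0$, by (P1). If it is a $+$-sum in $U$, it lies in the group of
$r\tau_0$ and undergoes the same deletions. If it is a $+$-sum outside $U$,
it has no child in $G$.
\end{proof}

We must choose $\Delta$ so that $s'$ is not an instance of an exception. To
this end, we describe when a deleted term can be put back into a match.

A \emph{view} of a group $O$ is a pair $(q,\psi)$ of an exception $q$ and a
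partial map $\psi$ from its tight nodes to $O$. A group has at most
$R=l\,(k+1)^k$ views. For $g\in G$, put $\mu_+(r)=m_+(\psi(r),g)$ if
$\psi(r)$ is defined, and $\mu_+(r)=0$ otherwise. The system
$\Sys(q,\psi,g)$ has an unknown $n_x\in\N$ for each loose variable $x$ of
$q$. For each $+$-sum $r$ among the nodes of $q$, it has the equation
\[
\mu_+(r)=\sum_{t\text{ tight}} m_+(r,t)\,\mu_+(t)
+\sum_{x\text{ loose}} m_+(r,x)\,n_x .
\]

\begin{example}
Let $p_0=f(x_1,x_2)$ and $q=f(y,y+z)$, and let $g_2,g_3,g_4,g_5$ be distinct
$+$-atoms of the same height. Then $s=f(u_1,u_2)$, with $u_1=g_2+g_3+g_4$
and $u_2=g_2+g_3+g_5$, is a solution. For $\psi(y)=u_1$ and
$\psi(y+z)=u_2$, the system reads $m_+(u_2,g)=m_+(u_1,g)+n_z$. It is
unsolvable just for $g=g_4$. Indeed, deleting $g_4$ would turn $s$ into an
instance of $q$.
\end{example}

Let $\Delta$ be safe, and suppose that $s'\in\L(q)$ for an exception $q$.
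Apply Lem.~\ref{matching} to $\NN'$. By injectivity, we can write the
resulting data as $r\mapsto\varphi(r)'$ and $n'_{x,v}$, where
$\varphi(r),v\in\NN$, and $n'_{x,v}$ is the number belonging to $v'$. Let
$\varphi_O$ be the restriction of $\varphi$ to the nodes that it maps into
$O$.

\begin{lemma}[Lifting]\label{lifting}
In this situation:
\begin{enumerate}
\item If $g$ is private to $O$ and not in the range of $\varphi$, then
$(n'_{x,g})_x$ solves $\Sys(q,\varphi_O,g)$.
\item If $(n^{O,g}_x)_x$ solves $\Sys(q,\varphi_O,g)$ for each
$(O,g)\in\Delta$, then $\varphi$ and
\[
n_{x,v}=n'_{x,v}+\sum_{O:\,(O,v)\in\Delta} n^{O,v}_x
\]
satisfy (M1) and (M2) for $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ We compute $m_+(\varphi(r)',g)$ for tight $r$. By (\ref{loss}), it is
$m_+(\varphi(r),g)$ if $\varphi(r)\in O$, and $0$ if $\varphi(r)$ lies in
another group. It is also $0$ if $\varphi(r)\notin U$, because then
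$\hg(\varphi(r))\le j$ and $\varphi(r)\ne g$. So it always equals
$\mu_+(r)$, and (M2) for $s'$ at $g$ is the system in question.

2.\ (M1) follows from Lem.~\ref{pruning}. Fix $v\in\NN$. By (\ref{loss}),
$m_+(\varphi(r),v)$ is $m_+(\varphi(r)',v')$ plus the values $\mu_+(r)$ in
all systems $\Sys(q,\varphi_O,v)$ with $(O,v)\in\Delta$. Adding the
equations of these systems to (M2) for $s'$ at $v'$ gives (M2) for $s$ at
$v$.
\end{proof}

The private terms are supplied by the following form of Hall's theorem. It
is a variant of the expansion lemma used in kernelization \cite{Tho10}.

\begin{lemma}[Selection]\label{selection}
Let $(B_i)_{i\in I}$ be a finite family of subsets of $G$, and let $m\ge1$.
There are a set $K\subseteq G$ and pairwise disjoint sets
$P_i\subseteq B_i\setminus K$ with $|K|+\sum_i|P_i|\le m|I|$ such that, for
each $i$, either $B_i\subseteq K$ or $|P_i|=m$.
\end{lemma}

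\begin{proof}
Write $B_J=\bigcup_{i\in J}B_i$, and choose $J\subseteq I$ so that
$m|J|-|B_J|$ is greatest. Put $K=B_J$, and $P_i=\emptyset$ for $i\in J$.
Comparison with the empty set gives $|K|\le m|J|$. For
$J'\subseteq I\setminus J$, comparison with $J\cup J'$ gives
$|B_{J'}\setminus K|\ge m|J'|$. Apply Hall's theorem to $m$ copies of each
set $B_i\setminus K$ with $i\notin J$.
\end{proof}

\begin{theorem}[Small Sketches]\label{small}
From a complement problem, we can compute a number $N$ such that the problem
has a solution iff it has a sketch with at most $N$ nodes. For plain
problems, $N$ is exponential.
\end{theorem}

\begin{proof}
We give each group a family of subsets of $G$, and apply
Lem.~\ref{selection} to all these sets together. The pruning $\Delta$
consists of all pairs $(O,g)$ such that $g$ lies neither in $K$ nor in a set
$P_i$ belonging to $O$. The members of $P_i$ are then private to their
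group. Moreover, if $(O,g)\in\Delta$ and $g$ lies in a set $B_i$ of $O$,
then $B_i\not\subseteq K$, and so $|P_i|=m$.

We show for suitable families that $s'$ is a sketch. Pruning preserves
well-formedness and does not decrease the depth of a token. It remains to
check that $\Delta$ is safe, that values are preserved, and that no
exception matches $s'$.

\smallskip
\emph{Plain problems.} Let $m=k+1$. The family of a group $O$ consists of
\begin{itemize}
\item the set of children of $u$ in $G$, for each sum $u\in O$, and
\item the set of $g\in G$ for which $\Sys(q,\psi,g)$ is unsolvable, for each
view $(q,\psi)$.
\end{itemize}
The sets of the first sort make $\Delta$ safe. Suppose that $s'\in\L(q)$,
and take $\varphi$ as in Lem.~\ref{lifting}.

Assume that $\Sys(q,\varphi_O,g)$ is unsolvable for some $(O,g)\in\Delta$.
Then there are $k+1$ terms private to $O$ for which the system of this view
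is unsolvable. One of them is outside the range of $\varphi$, which
contradicts Lem.~\ref{lifting}.1.

So Lem.~\ref{lifting}.2 applies. Since $n_{x,v}\ge n'_{x,v}$, condition (M3)
holds too. Hence $s\in\L(q)$, a contradiction.

\smallskip
\emph{Constrained problems.} The \emph{type} of $g\in G$ for a group $O$
consists of
\begin{itemize}
\item the value $[g]$,
\item the similarity class of $m_+(u,g)$, for each $+$-sum $u\in O$, and
\item for each view $(q,\psi)$, the set of solutions of $\Sys(q,\psi,g)$,
taken up to similarity in each component.
\end{itemize}
The number of types has a computable bound. The family of $O$ is the
partition of $G$ by type, and $m=k+\omega(2\omega)^k+\omega$.

Before forming $\Delta$, we make one adjustment. For each class
$B_i\not\subseteq K$, remove fewer than $\omega$ terms from $P_i$, so that
$|B_i\setminus(K\cup P_i)|$ becomes a multiple of $\omega$. Thus the number
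of terms of each class that are deleted from its group is a multiple of
$\omega$. If this number is not zero, the class has at least
$k+\omega(2\omega)^k$ private members.

Let a sum $u$ lose a child from a class $B_i$, whose members have the value
$a$. All members of $B_i$ are children of $u$, with multiplicities that are
congruent modulo $\omega$. So $u$ has a private child, and $\Delta$ is safe.
Furthermore, $u$ loses from $B_i$ a multiple of $\omega$ atoms of value $a$,
and it keeps at least $\omega$ of them. By induction on the height,
$[u']=[u]$ for all $u\in\NN$. In particular, $s'\in\L(p_0)$.

Suppose that $s'\in\L(q)$, and take $\varphi$ and $n'$ as in
Lem.~\ref{lifting}. Let $B_i$ be a class of $O$ from which something is
deleted. At least $\omega(2\omega)^k$ of its private members $g$ are outside
the range of $\varphi$. For each of them, $(n'_{x,g})_x$ solves
$\Sys(q,\varphi_O,g)$. Hence $\omega$ of these solutions lie in the same
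tuple $(\nu_x)_x$ of similarity classes. All members of $B_i$ have the same
type, so for each deleted $g\in B_i$ we can choose a solution
$(n_x^{O,g})_x$ in $(\nu_x)_x$. Now apply Lem.~\ref{lifting}.2.

We check (M3) for a loose $x$. If $\nu_x=\{0\}$, the class $B_i$ adds
nothing to $x$. Otherwise, it adds a multiple of $\omega$ atoms of value $a$
to a sum that already has at least $\omega$ such atoms. In both cases, the
value of $x$ is unchanged. Tight variables keep their values as well. Hence
$s\in\L(q)$, a contradiction.

\smallskip
\emph{Counting.} Replace $s$ and $\tau_0$ by $s'$ and $\tau_0'$. The new set
$\NN$ is contained in $\NN'$, and each of its members of height $j$ is
protected or lies in $K$ or in some $P_i$. There are at most $|U|$ groups.
Hence there are at most $C\,(1+|U|)$ such members, where $C$ is computable
from the problem. For plain problems, we may take
\[
C=k+k^2+\max(2,\alpha)+(k+1)(k+R),
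\]
where $\alpha$ is the greatest arity. This is exponential.

Start with a sketch of height at most $H$ from Lem.~\ref{height}, and prune
for $j=H,H-1,\dots,0$. No step increases the number of terms of any height.
In the end, $1+|\NN|\le(C+1)^{H+1}$. Take this bound as $N$. For plain
problems, $H$ is polynomial, so $N$ is exponential. The converse is
Lem.~\ref{height}.2.
\end{proof}

\subsection{The Decision Procedure}

A sketch with few nodes can still have large multiplicities. We treat them
as unknowns.

A \emph{frame} is a finite list of nodes, the last of which is the root.
Each node is labeled with a value, and with either a symbol of $\Sigma$ or a
token of its own. A node with a free symbol has earlier nodes as arguments.
A node with the symbol $+$ has as children a nonempty set of earlier nodes
not labeled $+$. We admit only frames that obey the two conditions on tokens
in a sketch, and in which no two nodes have the same free symbol and the
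same arguments.

Introduce an unknown $z_{u,v}\ge1$ for each sum $u$ and each child $v$ of
$u$, and put $z_{u,v}=0$ for other $v$. We require that
\begin{itemize}
\item $\sum_v z_{u,v}\ge2$ for each sum $u$,
\item any two sums with the same symbol differ in some multiplicity, and
\item the value of each node is the one determined by its symbol and its
children.
\end{itemize}
Then the nodes denote distinct terms, which form a closed set. Each
$m_+(u,v)$ is $0$, $1$ or an unknown.

\begin{theorem}[Decidability]\label{decide}
It is decidable whether a complement problem has a solution.
\end{theorem}

\begin{proof}
Up to renaming of tokens, there are finitely many frames with at most $N$
nodes, and we can list them by Lem.~\ref{tall}. Fix one of them, with root
$s$. Similarity classes are definable in Presburger arithmetic. Hence so are
the requirements above, and so is (M3). There are finitely many maps
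$\varphi$ satisfying (M1), and (M2) is linear in the unknowns $z_{u,v}$ and
$n_{x,v}$.

By Lem.~\ref{matching}, a Presburger sentence therefore states that some
choice of the $z_{u,v}$ makes $s$ a sketch. Decide this sentence for each
frame, and apply Thm.~\ref{small}.
\end{proof}

For plain problems, we can avoid the universal quantifiers in this sentence.
We need the following well-known decomposition (cf.\ \cite{GS64,CH16}).

\begin{lemma}[Linear Systems]\label{linear}
Let $M$ be a matrix with at most $k$ rows and columns and with entries in
$\{0,\dots,k\}$. In time $2^{k^{O(1)}}$, we can compute a Boolean
combination of linear inequalities and congruences in $b$ that holds iff
$My=b$ has a solution $y$ over $\N$.
\end{lemma}

\begin{proof}
Let $D=k^{2k}$. By Cramer's rule, each dependent set of columns has a
nontrivial integer relation $\lambda$ with coefficients of absolute value at
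most $D$. If $y$ is the lexicographically least solution, then the columns
with $y_i\ge D$ are independent. Otherwise, both $y+\lambda$ and $y-\lambda$
would be solutions.

We therefore form a disjunction over all independent sets $J$ of columns and
all values $y_i<D$ for $i\notin J$. In each case, Cramer's rule expresses
the remaining $y_i$ as affine forms in $b$, divided by a minor of $M$. We
require that these quotients be nonnegative integers and satisfy all rows.
\end{proof}

\begin{theorem}[Upper Bound]\label{upper}
Solvability of plain complement problems is in \NEXP.
\end{theorem}

\begin{proof}
Guess a frame with at most $N$ nodes. For plain problems, (M3) says only
that there is a map $\chi$ from loose variables to nodes with
$n_{x,\chi(x)}\ge1$ for all $x$. For each pattern, there are at most $N^k$
pairs $(\varphi,\chi)$. Once a pair is fixed, (M2) splits into a separate
system for each node $v$. After subtracting $1$ from the unknowns
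$n_{x,\chi(x)}$, each system has the form of Lem.~\ref{linear}, with $b$
affine in the $z_{u,v}$.

So the statement that $s$ is a sketch is a quantifier-free formula in the
$z_{u,v}$, computable in exponential time. Satisfiability of such formulas
over $\N$ is in NP \cite{BT76}.
\end{proof}

\subsection{A Lower Bound}

A nonlinear pattern can choose two paths through nested sums and compare
what it finds at their ends. This suffices to check a tiling.

\begin{theorem}[Lower Bound]\label{lower}
Solvability of plain complement problems is \NEXP-hard. This holds already
for $p_0=f(x,x)$ and the signature with constants $0$ and $1$, a free binary
symbol $f$ and one AC symbol $+$.
\end{theorem}

\begin{proof}
We reduce from the following \NEXP-complete problem \cite{vEB97}. Given are
a set of tiles, horizontal and vertical compatibility relations, and a word
of $d$ tiles. The question is whether the $2^d\times2^d$ square has a
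compatible tiling whose first row begins with this word. Encode tiles by
strings of $e$ bits, where $e$ is logarithmic in their number.

Each occurrence of $\any$ below is a new variable. Using variables
$b_1,\dots,b_{2d}$, define
\[
C_0[w]=w,\qquad C_{i+1}[w]=C_i[\,f(b_{i+1},w)+\any\,].
\]
Write $\langle a_1,\dots,a_i\mid w\rangle$ for $f(a_1,\dots f(a_i,w)\dots)$.
To \emph{forbid} a term $t$ means to add the exception $f(t,\any)$. Let
$f(T,T)$ be a solution.

First, for $i<2d$, forbid $C_i[w]$ for each $w$ among
\begin{gather*}
0,\quad 1,\quad f(\any,\any),\quad \any+\any+\any,\quad 0+\any,\quad
1+\any,\\
f(f(\any,\any),\any)+\any,\quad f(\any+\any,\any)+\any,\quad
f(z,\any)+f(z,\any).
\end{gather*}
By induction on $i$, this says exactly that $T$ is a complete binary tree
with $2d$ levels, whose inner nodes have the form $f(0,T_0)+f(1,T_1)$. The
context $C_{2d}$ selects a leaf, and $b_1,\dots,b_{2d}$ spell its address.

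Second, for $i<2d+e$, forbid
$C_{2d}[\langle\any,\dots,\any\mid w\rangle]$, with $i$ entries before the
bar, for each $w$ among
\[
0,\quad 1,\quad \any+\any,\quad f(f(\any,\any),\any),\quad
f(\any+\any,\any).
\]
Now each leaf is a list that starts with $2d+e$ bits.

Third, for $i\le2d$ and $c\in\{0,1\}$, forbid
$C_{2d}[\langle\any,\dots,\any,1-c\mid\any\rangle]$, with $1-c$ as the
$i$th entry and with $b_i$ replaced by $c$. Now the first $2d$ bits of each
leaf are its address. We read them as a column number followed by a row
number. In the same way, forbid leaves whose next $e$ bits encode no tile,
and leaves that contradict the given word.

Finally, for each horizontally incompatible pair of tile codes $t,t'$ and
each $i<d$, add the exception
\[
f\bigl(C_{2d}[\langle \bar z,0,1^i,\bar y,t\mid\any\rangle],\;
C'_{2d}[\langle \bar z,1,0^i,\bar y,t'\mid\any\rangle]\bigr).
\]
Here $\bar z$ and $\bar y$ are lists of $d-i-1$ and $d$ variables, and
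$C'_{2d}$ is a copy of $C_{2d}$ with new variables. These exceptions match
$f(T,T)$ iff two horizontally adjacent positions carry incompatible tiles.
Treat vertical neighbors likewise.

The problem has polynomial size. Each solution describes a tiling, and each
tiling yields a solution.
\end{proof}

\subsection{Formulas with Negation}

A formula is \emph{positive existential} if it is built by $\land$, $\lor$
and $\exists$ from equations between terms and from constraints $[t]\in B$
with $B\subseteq\A$. Variables range over ground terms modulo $E$.

\begin{theorem}[Boolean Combinations]\label{formulas}
Satisfiability of Boolean combinations of positive existential formulas is
decidable.
\end{theorem}

\begin{proof}
Let $\bar x$ list the free variables. Add a free tuple symbol to $\Sigma$.
Add an absorbing element to $\A$ as the value of all tuples, and exclude it
from the range of every variable.

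Consider a formula $\exists\bar y\,\Phi$, where $\Phi$ is a conjunction of
equations and constraints. Its equations have a finite, computable, complete
set of AC-unifiers \cite{Sti81,Fag87}. For each such unifier $\sigma$, list
the assignments of values in $\A$ to the remaining variables under which the
constraints hold. Each assignment turns the tuple $\bar x\sigma$ into a
pattern. The languages of these patterns together form the set defined by
the formula. Hence every positive existential formula defines an effectively
given finite union of pattern languages.

Positive existential formulas are closed under $\land$ and $\lor$. So a
Boolean combination is a disjunction of formulas
$\Phi_0\land\lnot\Phi_1$, with $\Phi_0$ and $\Phi_1$ positive existential.
Each of these amounts to finitely many complement problems.
\end{proof}

These formulas belong to the $\exists^*\forall^*$ fragment. They are
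restricted in that an equation containing a universally quantified variable
occurs only negated. By \cite{Mar99}, this restriction cannot simply be
dropped.

\section{Learning Predicate Definitions}\label{sec:learn}

In \cite{Bur05}, an atomic hypothesis $P(t)$ is learned from finitely many
positive and negative ground facts. Among ground terms, it defines the set
$\L(t)$. We can now admit infinite sets of examples, and we can order the
hypotheses by the sets they define.

Call a set of ground terms a \emph{concept} if it is given as a Boolean
combination of pattern languages. Concepts include finite sets, regular
languages closed under $E$, and rules with nested exceptions. The statement
$x\in\L(p)$ is positive existential. So emptiness, inclusion and equality of
concepts are decidable by Thm.~\ref{formulas}.

\begin{theorem}[Least Hypotheses]
Let concepts $T^+\neq\emptyset$ and $T^-$ be given. Up to renaming, there
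are finitely many patterns $t$ over $\Sigma$ and $\A$ with
\[
T^+\subseteq\L(t)\qquad\text{and}\qquad T^-\cap\L(t)=\emptyset .
\]
We can compute all of them, together with the inclusion order of their
languages. In particular, we can compute the minimal ones and decide whether
there is a least one.
\end{theorem}

\begin{proof}
Membership in a concept is decidable, so we can find some $u\in T^+$ by
enumeration. The AC laws preserve size, and instantiation does not decrease
it. So each admissible $t$ has at most the size of $u$. This leaves finitely
many candidates. The two conditions, and all inclusions between candidates,
are inclusions between concepts.
\end{proof}

Deciding whether a hypothesis is redundant beside a given list of others is
the negation of a complement problem. For unconstrained terms, it is
therefore co-\NEXP-complete.

\section{Applications}\label{sec:appl}

Both applications below use grammar constraints, although the questions
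themselves do not mention any.

\subsection{Operators with Units}

Let $E'$ extend $E$ by equations $x+e_+=x$ for some of the AC symbols, where
each $e_+$ is a constant. Suppose that $\A$ satisfies $E'$, and take
instances modulo $E'$.

\begin{corollary}[Units]
Solvability of complement problems modulo $E'$ is decidable.
\end{corollary}

\begin{proof}
Call a term \emph{reduced} if none of its $+$-sums has the child $e_+$.
Deleting units yields, in each $E'$-class, a reduced term that is unique
modulo $E$. The reduced ground terms other than units form a regular
language $W$ that is closed under $E$.

Given a pattern $p$, replace some of its variables by units, in all ways
that its constraints allow. Reduce each result, and constrain its remaining
variables additionally to $W$. All instances of these new patterns are
reduced. Together, they are exactly the reduced instances of $p$ modulo
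$E'$. The problem thus becomes a finite set of complement problems modulo
$E$.
\end{proof}

\subsection{Completeness of Function Definitions}

Divide $\S\mathllap{}\Sigma$ into constructors and defined symbols, and let all AC
symbols be constructors. Consider rules $g(l_1,\dots,l_i)\to r$, where $g$
is a defined symbol and the $l_j$ are constructor terms. The rules are
\emph{exhaustive} if every well-sorted term $g(u_1,\dots,u_i)$ with ground
constructor arguments is an instance of a left-hand side modulo $E$. For a
terminating system, this says that every ground term evaluates to a
constructor term. The automata-based test of \cite{HMO06} requires linear
left-hand sides. Functions on multisets, however, are naturally defined by
nonlinear rules such as $\mathit{member}(x,x+y)\to\mathit{true}$.

\begin{corollary}[Exhaustiveness]
Exhaustiveness modulo $E$ is decidable for finite many-sorted systems of
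such rules, whether or not they are left-linear.
\end{corollary}

\begin{proof}
The ground constructor terms of each sort form a regular language that is
closed under $E$. For each $g$, take $p_0=g(x_1,\dots,x_i)$, and take the
left-hand sides as exceptions. Constrain each variable to the constructor
terms of its sort, and apply Thm.~\ref{decide}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that generalizations with exceptions can be compared
effectively modulo AC, without any linearity assumption. The cost is exactly
nondeterministic exponential time for the plain problem. Grammars keep their
role as filters, while arithmetic deals with the repeated variables that
grammars cannot express.

Three questions remain. First, we have not determined the complexity of the
constrained problem; the number of types in Sect.~\ref{sec:width} is too
large to give a \NEXP{} bound. Second, Lassez and Marriott \cite{LM87} also
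decide whether a set of the form (\ref{problem}) can be written without
exceptions, as a finite union of instance sets. Modulo AC, our results make
this semi-decidable, since a proposed union can be checked. We do not know
whether it is decidable. Third, our method uses the fact that summands never
cancel. It does not cover subtraction, which is also the example that
escapes the grammars of \cite{Bur05}.

\end{document}
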